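\documentclass[10pt]{article}
\usepackage{amsmath,amsthm}
\usepackage[a4paper, total={5.5in, 8in}]{geometry}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand\BB{\mathtt{b}}
\newcommand\EE{\mathtt{e}}
\newcommand\ov{\textsf{OV}\xspace}
\newcommand\ovh{\textsf{OVH}\xspace}
\newcommand\msa{\textsf{MSA}\xspace}
\newcommand\eds{\textsf{EDS}\xspace}
\newcommand\edses{\textsf{EDS}s\xspace}
\newcommand\efg{\textsf{EFG}\xspace}
\newcommand\efgs{\textsf{EFG}s\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Parity Proof of the Hardness of Indexing\\ Elastic Founder Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit string matching in \emph{elastic founder graphs}, the labeled graphs obtained by segmenting a multiple sequence alignment. Equi et al.\ (\emph{Algorithmica} 2023) proved that, under the \emph{Orthogonal Vectors Hypothesis}, the problem has no strongly sub-quadratic algorithm, even after the graph has been indexed in polynomial time. Their reduction steers a match through three parallel rows of gadgets.

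We give a shorter, self-contained proof that uses a single chain of blocks. Each block has at most two labels, and consecutive blocks are fully connected, so there are no edges to design. The query interleaves its vectors with zeros. A gadget then accepts every vector at an even shift and tests orthogonality at an odd shift, and the length of the query forces an odd shift to occur. As a by-product, the lower bounds hold already for alignments of two binary strings.
\end{abstract}

\section{Introduction\label{sect:introduction}}

A collection of similar strings is often stored as a \emph{Multiple Sequence Alignment} (\msa). If we cut the alignment into segments of columns and merge the rows that agree inside a segment, we get an \emph{Elastic Founder Graph} (\efg). Its paths spell the original strings and some of their recombinations. A query $Q$ can be searched in such a graph in $O(N+|E||Q|)$ time, where $E$ is the edge set and $N$ is the total length of the labels~\cite{ALL00}.

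Equi, Norri, Alanko, Cazaux, Tomescu and M\"akinen~\cite[Theorems~6 and~7]{ENACTM} showed that this is essentially optimal under the \emph{Orthogonal Vectors Hypothesis} (\ovh), already over four letters. Their result has two parts. First, no algorithm runs in $O(|E|^{1-\epsilon}|Q|)$ or $O(|E||Q|^{1-\epsilon})$ time. Second, no index built in polynomial time answers queries in $O(|Q|+|E|^\delta|Q|^\beta)$ time with $\beta+\delta<2$. This hardness result motivates the indexable subclasses studied in their paper, and it is the result that we reprove.

The original proof adapts a reduction for general labeled graphs~\cite{EGMT19}. Its graph has three rows. The outer rows accept all vectors, the middle row tests orthogonality, and the edges force every match to visit the middle row. Since the labels of a block must be distinct, each letter is written four times and split differently in each row. Two more sub-graphs absorb the overhanging ends of the query. The indexing bound is then imported from a general transfer result~\cite{EMT21}.

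Other reductions give parts of the result. An \efg whose consecutive blocks are fully connected is an \emph{Elastic Degenerate String} (\eds). The quadratic hardness of matching in an \eds without an index goes back to the work of Backurs and Indyk on regular expressions~\cite{BI16}. They first treat expressions with Kleene plus, then replace the repetitions by unions, and then pass from matching to membership. Gibney~\cite{Gib20} gave indexing lower bounds for \edses in terms of the number of blocks; Gabory~\cite{Gab26} reports an apparent gap in the part that concerns the exponent of $|Q|$. Angrick et al.~\cite{ABGPY26} obtain quadratic hardness for block graphs with only polylogarithmically many blocks. They build a Fenwick-tree decomposition of the query into the graph, so their graph cannot be indexed before the query is known.

Our observation is that one row is enough. We put a zero between consecutive coordinates of each vector in the query, and we let the gadget of a vector inspect only every other position. At shifts $0$ and $2$ the gadget sees only padding, and at shift $1$ it sees the vector. These three shifts replace the three rows. The repeated letters, the two extra sub-graphs and all rules about edges disappear, and the analysis of the possible paths becomes one equation between lengths. We also write down the alignment that induces the graph, and we derive the indexing bound directly. The proof of the two lower bounds uses no earlier result.

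Several ingredients are borrowed. The end markers and the plan of skipping, testing and skipping again come from~\cite{EGMT19,ENACTM}. Testing a coordinate with the sets $\{0\}$ and $\{0,1\}$, and forcing a step of unusual length by counting, both appear in~\cite{BI16}. Day et al.~\cite{DKMS22} lay out three tracks inside one string in their lower bound for subsequences with gap constraints, which is close in spirit to our three shifts. Repeating a list so that any two vectors can be aligned is standard (see, e.g.,~\cite{BK15}), and so is splitting the input into groups to pay for preprocessing (see~\cite{EMT21}). Our contribution is the parity gadget and the short reduction that it allows.

Section~\ref{sect:definitions} fixes the terminology, and Section~\ref{sect:hardness} contains the proof. Section~\ref{sect:limits} extends the result to two binary strings and shows that our range of exponents is exact. Section~\ref{sect:discussion} concludes.

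\section{Definitions\label{sect:definitions}}

\subsection{Strings and elastic founder graphs}

We write $|Q|$ for the length of a string $Q$, $Q[i..j]$ for its substring from position $i$ to position $j$, and $0^k$ for a run of $k$ zeros. An \msa is a matrix whose entries are letters or gaps. A \emph{segmentation} cuts its columns into intervals, called \emph{segments}, so that every row has a letter in every segment. We always read rows with their gaps deleted.

\begin{definition}[Elastic founder graph~\cite{ENACTM}]
The \efg $G=(V,E,\ell)$ induced by a segmentation has one \emph{block} of nodes per segment. The block has one node for each distinct string that a row reads in the segment, and this string is the label of the node. An edge goes from $v$ to a node $v'$ of the next block when some row reads $\ell(v)\ell(v')$ in the two segments together. A string \emph{occurs} in $G$ if it is a substring of the concatenated labels of a path.
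\end{definition}

For us, an \eds is a sequence $B_1B_2\cdots B_t$ of non-empty finite sets of non-empty strings. It \emph{spells} the strings $z_1z_2\cdots z_t$ with $z_k\in B_k$. We identify it with the graph that has blocks $B_1,\ldots,B_t$ and all edges from each block to the next. A string occurs in this graph exactly when it is a substring of a spelled string.

\begin{lemma}\label{lemma:msa}
An \eds with at most two labels per block is an \efg.
\end{lemma}
\begin{proof}
Name a first and a second label in each block, equal if the block is a singleton. For each $(a,a')\in\{1,2\}^2$, form a row from the $a$-th labels of the odd-numbered blocks and the $a'$-th labels of the even-numbered blocks. Pad with gaps so that each block fills one segment. Any two labels of consecutive blocks appear together in one of these four rows.
\end{proof}

\subsection{Orthogonal vectors}

An instance of \emph{Orthogonal Vectors} (\ov) consists of two lists $X$ and $Y$ of $n$ vectors from $\{0,1\}^d$, with $d\geq 1$. It asks whether $x\cdot y=0$ for some $x\in X$ and $y\in Y$.

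\begin{definition}[\ovh~\cite{Wil05}]
\ovh is the assertion that \ov has no $O(n^{2-\epsilon}\,\mathrm{poly}(d))$-time algorithm for any constant $\epsilon>0$.
\end{definition}

\section{Conditional hardness of matching and indexing\label{sect:hardness}}

We allow lists of different lengths, $X=(x_1,\ldots,x_m)$ and $Y=(y_1,\ldots,y_n)$ with $1\leq m\leq n$. The query depends only on $X$ and the graph only on $Y$. The alphabet is $\{0,1,\BB,\EE\}$.

\subsection{Query string}

Encode $x_i$ by the string $w_i=x_i[1]\,0\,x_i[2]\,0\cdots0\,x_i[d]$ of length $2d-1$, and let
\[
Q=\BB\,0^4\;w_1\;0^5\;w_2\;0^5\cdots0^5\;w_m\;0^4\,\EE .
\]
That is, $Q$ is $0^5w_10^5\cdots w_m0^5$ with its first letter changed to $\BB$ and its last to $\EE$. With $p=2d+4$, we have $|Q|=mp+5$ and $w_i=Q[(i-1)p+6\,..\,ip]$.

\subsection{Elastic founder graph}

The \emph{tester} of a vector $y$ is the sequence of $2d+1$ blocks
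\[
T(y)=\{0,1\}\,C_1\,\{0,1\}\,C_2\cdots\{0,1\}\,C_d\,\{0,1\},
\qquad
C_h=\begin{cases}\{0\}&\text{if } y[h]=1,\\ \{0,1\}&\text{if } y[h]=0.\end{cases}
\]
The \emph{separator} is the sequence of three blocks
\[
S=\{0,\BB\}\,\{0,00\}\,\{0,\EE\}.
\]
On a given path, a separator is \emph{short} if it spells three letters and \emph{long} if it spells four. The graph lists the testers of $Y$ three times, with a separator on both sides of each:
\[
G=\bigl(S\,T(y_1)\;S\,T(y_2)\cdots S\,T(y_n)\bigr)^3\,S .
\]
By Lemma~\ref{lemma:msa}, $G$ is an \efg. It has $O(nd)$ edges and labels of length at most two. We can build $G$ in $O(nd)$ time and $Q$ in $O(md)$ time. Figure~\ref{fig:match} shows an occurrence.

\begin{figure}[ht]
\[
\begin{array}{c|c|c|c|c|c|c}
S&T(y')&S&T(y)&S&T(y'')&S\\ \hline
\BB00&0\underline{0}1\underline{0}1&0000&0\underline{1}0\underline{0}0&0000&0\underline{0}1\underline{0}0&00\EE\\
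\text{short}&00w_1&\text{long}&0w_20&\text{long}&w_300&\text{short}
\end{array}
\]
\caption{An occurrence of the query for $x_1=11$, $x_2=10$, $x_3=01$. Testers constrain only the underlined positions. The middle tester sees $x_2$ there and requires $x_2\cdot y=0$. The others see padding, so $y'$ and $y''$ are arbitrary.\label{fig:match}}
\end{figure}

\subsection{Correctness and lower bounds}

\begin{lemma}[Parity]\label{lemma:parity}
Every tester $T(y)$ spells $00w_i$ and $w_i00$. It spells $0w_i0$ if and only if $x_i\cdot y=0$.
\end{lemma}
\begin{proof}
The tester spells exactly the binary strings of length $2d+1$ that have $0$ at position $2h$ whenever $y[h]=1$. Position $2h$ holds $0$ in $00w_i$ and in $w_i00$, and it holds $x_i[h]$ in $0w_i0$.
\end{proof}

\begin{lemma}\label{lemma:reduction}
String $Q$ occurs in $G$ if and only if $x_i\cdot y_j=0$ for some $i$ and $j$.
\end{lemma}
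\begin{proof}
$(\Rightarrow)$ Letter $\BB$ can only begin a separator, and $\EE$ can only end one. So $Q$ is spelled exactly by some $t$ consecutive testers and the $t+1$ separators around them. If $u$ of these separators are long, then
\[
mp+5=|Q|=t(2d+1)+3(t+1)+u=tp+3+u .
\]
Hence $u\equiv2\pmod p$, and $u\geq2$ because $p\geq 6$. The first long separator of the occurrence is therefore not its last separator, and the occurrence continues through a tester $T(y_j)$. Let this long separator be the $i$-th separator of the occurrence. The earlier ones are short, so it ends at position $(i-1)p+4$ of $Q$, and $T(y_j)$ spells $Q[(i-1)p+5\,..\,ip+1]$. From $ip+1\leq mp+5$ we get $i\leq m$, so this substring is $0w_i0$. Lemma~\ref{lemma:parity} gives $x_i\cdot y_j=0$.

$(\Leftarrow)$ Cut $0^5w_10^5\cdots w_m0^5$ into pieces as
\[
\underbrace{0^3\,(00w_1)\cdots0^3\,(00w_{i-1})}_{\text{empty if }i=1}\;\;
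0^4\,(0w_i0)\,0^4\;\;
\underbrace{(w_{i+1}00)\,0^3\cdots(w_m00)\,0^3}_{\text{empty if }i=m}.
\]
Assign the parenthesized pieces to $m$ consecutive testers so that $0w_i0$ falls on the middle copy of $T(y_j)$. There is room, as this copy has at least $n\geq m$ testers on each side. By Lemma~\ref{lemma:parity}, every tester spells its piece. The separators around them spell the pieces $0^3$ and $0^4$. Choosing $\BB$ in place of the first $0$ and $\EE$ in place of the last gives an occurrence of $Q$.
\end{proof}

The bound for matching without an index follows at once.

\begin{theorem}\label{thm:online}
Assume \ovh, and let $\epsilon>0$. No algorithm decides whether a string $Q$ occurs in an \efg $G=(V,E,\ell)$ in $O(|E|^{1-\epsilon}|Q|)$ time or in $O(|E||Q|^{1-\epsilon})$ time, even over an alphabet of four letters.
\end{theorem}
\begin{proof}
We may assume $\epsilon<1$. By Lemma~\ref{lemma:reduction} with $m=n$, such an algorithm would solve \ov in $O((nd)^{2-\epsilon})$ time.
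\end{proof}

For indexing, we apply the lemma to groups of vectors that are small enough to make preprocessing cheap. The next theorem covers the range $\beta+\delta<2$ of~\cite[Theorem~7]{ENACTM}, and also every $\beta$ when $\delta<1$.

\begin{theorem}\label{thm:indexing}
Assume \ovh, and let $\alpha,\beta,\delta>0$ satisfy $\beta+\delta<2$ or $\delta<1$. No index built from an \efg $G=(V,E,\ell)$ in $O(|E|^\alpha)$ time decides, for every string $Q$, whether $Q$ occurs in $G$ in $O(|Q|+|E|^\delta|Q|^\beta)$ time, even over an alphabet of four letters.
\end{theorem}
\begin{proof}
The condition on the exponents says that $\gamma=2-\delta-\min(\beta,1)$ is positive. Suppose that the index exists; we may assume $\alpha\geq1$. Given an \ov instance with $n$ vectors per list, set $k=\lceil n^{1/\alpha}\rceil$. Set $r=k$ if $\beta\leq1$, and $r=1$ otherwise. In both cases $r\leq k\leq n$ and $k^{\delta-1}r^{\beta-1}=k^{-\gamma}$.

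Split $Y$ into groups of $k$ vectors and $X$ into groups of $r$ vectors, filling the last groups with repetitions. Index the graph of each group of $Y$, and query it with the string of each group of $X$. By Lemma~\ref{lemma:reduction}, some query succeeds exactly when an orthogonal pair exists. Since $k^\alpha=O(n)$, the total time is, up to a factor polynomial in $d$,
\[
\frac nk\,k^\alpha+\frac nk\cdot\frac nr\,\bigl(r+k^\delta r^\beta\bigr)
=O\Bigl(\frac{n^2}{k}+\frac{n^2}{k^\gamma}\Bigr)
=O\bigl(n^{2-\min(1,\gamma)/\alpha}\bigr).
\]
This contradicts \ovh.
\end{proof}

\section{Sharpness of the lower bounds\label{sect:limits}}

The proof of the main result is complete. We now add two short complements.

\subsection{Alignments of two binary strings}

An alignment with one row is an ordinary string, which is easy to index. A second row already makes the problem hard.

\begin{corollary}\label{cor:binary}
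Theorems~\ref{thm:online} and~\ref{thm:indexing} hold for \efgs induced by two-row alignments over $\{0,1\}$, with labels of length at most three.
\end{corollary}
\begin{proof}
Encode the letters by the prefix-free code $\varphi(0)=00$, $\varphi(1)=10$, $\varphi(\EE)=110$, $\varphi(\BB)=1110$. In an encoded string $\varphi(Z)$, the substring $111$ occurs only at the start of a codeword $\varphi(\BB)$. As $Q$ begins with $\BB$, any occurrence of $\varphi(Q)$ begins at a codeword boundary and decodes uniquely from there. Thus $\varphi(Q)$ is a substring of $\varphi(Z)$ if and only if $Q$ is a substring of $Z$.

Encode every label of $G$, delete its final $0$, and insert a new block $\{0\}$ after every block. The labels $0,1,00,\EE,\BB$ become $0,1,000,11,111$. The new \eds spells exactly the encodings of the strings spelled by $G$, so $\varphi(Q)$ occurs in it if and only if $Q$ occurs in $G$. Sizes grow by a constant factor. Of any two consecutive blocks, one is now a singleton. Hence the row of all first labels and the row of all second labels, padded with gaps, induce every edge.
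\end{proof}

\subsection{Range of exponents}

For short labels, the exponents not excluded by Theorem~\ref{thm:indexing} can all be achieved.

\begin{proposition}\label{prop:tight}
Let $\beta>0$, $\delta\geq1$ and $\beta+\delta\geq2$. For \efgs with at least one edge and labels of bounded length, queries can be answered in $O(|Q|+|E|^\delta|Q|^\beta)$ time after $O(|E|)$ preprocessing time.
\end{proposition}
\begin{proof}
Every node lies on an edge, so the total label length is $N=O(|E|)$. Store $G$ and $N$. Reject a query if $|Q|>N$, and otherwise run the $O(N+|E||Q|)$-time matching algorithm of~\cite{ALL00}. This meets the bound if $\beta\geq1$. If $\beta<1$, it does so because $|Q|^{1-\beta}=O(|E|^{1-\beta})=O(|E|^{\delta-1})$.
\end{proof}

The introduction of~\cite{ENACTM} describes the excluded range as ``$\beta<1$ or $\delta<1$'', which is wider than the range in its Theorem~7. By Proposition~\ref{prop:tight}, the part of that range outside Theorem~\ref{thm:indexing} cannot be excluded for labels of bounded length. For unrestricted labels it is excluded for a trivial reason: time bounded in terms of $|E|$ and $|Q|$ does not suffice to look for one letter in a one-edge graph with very long labels.

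\section{Discussion\label{sect:discussion}}

The hardness of \efgs needs neither missing edges nor tall blocks. The graph of Section~\ref{sect:hardness} is a string of zeros with optional one-letter substitutions and insertions. Its only elastic block is $\{0,00\}$, and some such block is necessary under \ovh: if the labels within each block of an \eds have equal length, matching takes $\widetilde{O}(N\sqrt{|Q|})$ time~\cite{Gab26}.

Like the original reduction, ours uses $\Theta(|E|)$ blocks. It therefore does not recover the bound of~\cite{ABGPY26} for graphs with few blocks. Nor does it settle the question raised in~\cite{Gab26} about indexes whose query time may be any polynomial in the number of blocks.

\end{document}
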